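\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exs}{Examples}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textsc{The sharp linkage condition for the diffusion\\ approximation of a multilocus model\\ with assortative mating}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Moran model of Etheridge and Lemaire, in which $N$ individuals carrying $n$ diallelic loci evolve under assortative mating, recombination and mutation. The number of loci and the recombination distribution are arbitrary, and each locus has a bounded influence on the choice of a mate. Let $r_{ij}$ be the probability of recombination between loci $i$ and $j$, and let $\eps=\max_i\sum_{j\neq i}(Nr_{ij})^{-1}$. We prove that, from any initial population, the allelic frequencies follow a system of coupled Wright--Fisher diffusions up to an error $O(\eps)$, with a constant that depends on neither $n$ nor $N$. For every recombination distribution, the worst-case error is of exact order $\min(1,\eps)$. The condition $\eps\to0$ is therefore necessary and sufficient. For free recombination and for single crossovers, it is weaker by a factor $n\ln n$ than the condition under which Courau, Lambert and Schertzer obtained a limit with infinitely many loci.
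\end{abstract}

\noindent\textbf{AMS Subject Classification}: 60J70, 60J20, 92D10, 92D25.\smallskip\\
\textbf{Key words}: Moran model, multilocus models, assortative mating, linkage equilibrium, diffusion approximation, rate of convergence.

\section{Introduction}

This paper determines how much recombination is needed for the allelic frequencies of a multilocus population to be described by a closed system of diffusions. We work with the model of \citet{EL}. There are $N$ haploid individuals, with genotypes in $\{0,1\}^n$. At each step a random individual, of genotype $g$ say, chooses a mate, giving weight $1+s(g,h)/N$ to each individual of genotype $h$. It is then replaced by their offspring. Etheridge and Lemaire fix $n$, the function $s$ and the recombination distribution. Under symmetry assumptions on $s$, they prove (their Theorem~4.1) that as $N\to\infty$ the linkage disequilibria vanish and the allelic frequencies converge to a diffusion in $[0,1]^n$. Their proof rests on the two time scale theorem of \citet{EN80} and gives no error bound. In particular, it does not say how many loci the approximation can accommodate.

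For two loci, \citet{EN89} obtained a limit of this kind whenever the product of the population size and the recombination fraction diverges. For neutral models with a fixed number of loci, the first correction to the sampling distribution is known \citep{BS,JFS,Alberti}. \citet{AEK} derive coupled diffusions from a chain in which linkage equilibrium is assumed. The closest result for a growing number of loci is due to \citet{CLS}. They start from the diffusion for the genotypic frequencies, with linear or quadratic selection on an additive trait and scaled recombination rate $\rho$. They obtain a McKean--Vlasov limit when $\rho\gg n^2\ln n$ for free recombination, and when $\rho\gg n^2(\ln n)^2$ for single crossovers. They observe that simulations agree with the limit for $\rho$ of order $n$, and leave the optimal scaling open.

Our results are expressed in terms of one number. If $r_{ij}$ is the probability that an offspring inherits loci $i$ and $j$ from different parents, set
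\begin{equation}\label{eps}
\rho_{ij}=Nr_{ij},\qquad \eps_i=\sum_{j\neq i}\frac1{\rho_{ij}},\qquad \eps=\max_i\eps_i\in(0,+\infty].
\end{equation}
To illustrate them, suppose that mate choice depends on the Hamming distance $d$ between the two genotypes through $s=nU(1-2d/n)$, with $U$ a polynomial. Each locus then feels a selective force of order one, while the force on the whole genome is of order $n$. We show the following.
\begin{enumerate}
\item For smooth test functions, the error in the diffusion approximation is $O(\eps)$, uniformly in $n$, $N$, the recombination distribution and the initial population. In the setting of Etheridge and Lemaire this gives the rate $1/N$.
\item This order cannot be improved, whatever the recombination distribution. With free recombination the approximation is valid exactly when $n=o(N)$. With at most one crossover, occurring with probability $r$, it is valid exactly when $n\ln n=o(Nr)$.
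\item If $\eps\to0$ and $n\to\infty$, typical loci become independent and follow a McKean--Vlasov equation.
\end{enumerate}
The upper bound holds for all assortment parameters with exponentially summable interactions. No symmetry of $s$ is required, so selection on the genotype of the mate is included.

The difficulty is that the total strength of selection may greatly exceed the rate of recombination between neighbouring loci. The two time scales are then not separated at the level of genotypes. We show instead that the infinite population dynamics obey a covariance inequality with constants independent of $n$, and that they do so for \emph{complex} initial conditions. Cauchy's inequalities then control the effect of genetic drift. The form of the covariance inequality is modelled on that of \citet{Newman} for associated variables. Moment equations for multilocus systems are classical \citep{BT,Nagylaki}, and the final step is the perturbed test function method of \citet{PSV}.

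The model and the assumptions are set out in \S\ref{model}. In \S\ref{results} we state the results and compare them with those of \citet{CLS}. The estimates for an infinite population occupy \S\ref{flow}. The upper bounds are proved in \S\ref{upper} and the lower bound in \S\ref{lower}. An appendix contains the regularity estimate that we need for the limiting semigroup.

\section{The discrete model}\label{model}

\subsection{Description of the model}

Let $n\geq2$, $[n]=\{1,\ldots,n\}$ and $\mc A=\{0,1\}^n$. The state of the population after $k$ steps is the probability vector $Z^{(N)}_k$ on $\mc A$ of genotypic frequencies. From the state $z$, one step is made as follows.

\paragraph{Assortative mating.} The first parent has genotype $g$ with probability $z(g)$. Given $g$, the second has genotype $h$ with probability proportional to $(1+s(g,h)/N)z(h)$, where $s:\mc A^2\to(-N,+\infty)$.

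\paragraph{Recombination.} A set $L\subset[n]$ is drawn with probability $r_L$. The offspring copies $g$ on $L$ and $h$ on $\bar L=[n]\setminus L$.

\paragraph{Mutation.} Independently at each locus, an allele $0$ of the offspring becomes $1$ with probability $\mu_0/N$, and an allele $1$ becomes $0$ with probability $\mu_1/N$. The offspring then replaces the first parent.

\medskip
We write $z(\phi)=\sum_gz(g)\phi(g)$ and $x_i(z)=\sum_{g:\,g_i=0}z(g)$. The vector of allelic frequencies is $X^{(N)}_k=x(Z^{(N)}_k)$. The product measure with allelic frequencies $x$ is denoted by $\pi_x$.

\subsection{Assumptions on the parameters}

For $A\subset[n]$ let $\chi_A(g)=\prod_{i\in A}(-1)^{g_i}$. Here and below we write $i$ for $\{i\}$. Fix $\lambda>1$ and $K>0$. For $\phi=\sum_A\hat\phi(A)\chi_A$, set
\[
\|\phi\|_\lambda=\sum_A|\hat\phi(A)|\lambda^{|A|}.
\]
This norm is submultiplicative and dominates the supremum norm. We expand $s$ in its second argument: $s(g,h)=\sum_As_A(g)\chi_A(h)$.

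\medskip
\noindent\textbf{Assumption H1:} \emph{$r_L=r_{\bar L}$ for every $L\subset[n]$.}

\smallskip
\noindent\textbf{Assumption H2:} \emph{$\mu:=\mu_0+\mu_1\leq K$, $\|s_\emptyset\|_\lambda\leq Kn$, and $\sum_{A\ni i}\lambda^{|A|}\|s_A\|_\lambda\leq K$ for every $i\in[n]$.}

\medskip
Throughout, $C$ and the constants implicit in $O(\cdot)$ depend only on $K$ and $\lambda$, unless stated otherwise.

\begin{exs}\label{examples}\
\begin{enumerate}
\item For fixed $n$, every $s$ satisfies H2 for some $K$.
\item Let $U(q)=\sum_pu_pq^p$ have radius of convergence larger than $\lambda^2$. Let $s=nU(q)$, where $q$ is one of
\[
q_1=\frac1n\sum_i\chi_i(g)\chi_i(h),\qquad q_2=\frac1{2n}\sum_i(\chi_i(g)-\chi_i(h)),\qquad q_3=\frac1n\sum_i\chi_i(h).
\]
These give the Hamming criterion of \citet{EL}, their additive criterion (for even $U$), and selection on an additive trait. The power $q^p$ is an average of $n^p$ products, of which a fraction at most $p/n$ involves a given locus. Hence H2 holds with $K=\mu+\sum_p(p+1)|u_p|\lambda^{2p}$.
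\item H2 holds uniformly in $n$ if $s$ is a sum of bounded terms, each involving a bounded number of loci, with each locus in a bounded number of terms.
\item For free recombination, $r_{ij}=1/2$ and $\eps=2(n-1)/N$. For a single uniformly placed crossover occurring with probability $r$, we have $r_{ij}=r|i-j|/(n-1)$, and every $\eps_i$ is of order $n\ln n/(Nr)$.
\end{enumerate}
\end{exs}

\section{Convergence to a diffusion}\label{results}

\subsection{The generator of the diffusion}

Let $\bar s(x,y)=\sum_{g,h}\pi_x(g)\pi_y(h)s(g,h)$. Set $b_i(x)=\mu_1(1-x_i)-\mu_0x_i+b^s_i(x)$, where
\begin{equation}\label{drift}
b_i^s(x)=\frac12x_i(1-x_i)\frac{\partial\bar s}{\partial y_i}(x,x)=x_i(1-x_i)\sum_{A\ni i}\pi_x(s_A)\,\pi_x(\chi_{A\setminus i}),
\end{equation}
and let
\[
\mc G=\frac12\sum_ix_i(1-x_i)\partial_i^2+\sum_ib_i(x)\partial_i .
\]
Under the symmetry assumptions of \citet{EL}, this is their generator. We use the following case of a theorem of \citet{CC}. If $b$ is of class $C^2$, with $b_i\geq0$ on $\{x_i=0\}$ and $b_i\leq0$ on $\{x_i=1\}$, then the closure of such an operator, with domain $C^2([0,1]^n)$, generates a strongly continuous contraction semigroup on $C([0,1]^n)$. We denote the semigroup by $(P_t)$ and the diffusion by $X$. For functions on $[0,1]^n$ we set
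\[
[f]_l=\sum_{i_1,\ldots,i_l}\|\partial_{i_1}\cdots\partial_{i_l}f\|_\infty,\qquad |f|_p=\sum_{l=1}^p[f]_l .
\]
These seminorms are bounded independently of $n$ for a fixed smooth function of finitely many coordinates, and for averages of such functions over the loci.

\subsection{Error bounds}

The next theorem is our main result. Its proof, and those of its corollaries, are given in \S\ref{upper}.

\begin{thm}\label{main}
Assume H1 and H2. Let $z$ be any initial state, $k\geq1$ and $t=k/N^2$.
\begin{itemize}
\item[(a)] For every $f\in C^4([0,1]^n)$,
\[
\big|\EE_z f(X^{(N)}_k)-P_tf(x(z))\big|\leq Ce^{Ct}\,\eps\,|f|_4 .
\]
\item[(b)] If $\mu>\beta:=\max_i[b^s_i]_1$, then $Ce^{Ct}$ can be replaced by a constant depending only on $K$, $\lambda$ and $\mu-\beta$.
\item[(c)] For every real function $\phi$ on $\mc A$,
\[
\EE_z\Big[\big(Z^{(N)}_k(\phi)-\pi_{X^{(N)}_k}(\phi)\big)^2\Big]\leq C\eps\,(1+1/t)\,\|\phi\|_\lambda^2 .
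\]
\end{itemize}
\end{thm}

\begin{cor}\label{paths}
Consider a sequence of models indexed by $N$, satisfying H1 and H2 with the same $K$ and $\lambda$, such that $\eps\to0$. Start the corresponding diffusion $X$ from $X^{(N)}_0$. Fix $p$, and let $i_1,\ldots,i_p$ be loci, which may depend on $N$. Then the Prohorov distance between the laws of
\[
\big(X^{(N)}_{\lfloor N^2t\rfloor}(i_1),\ldots,X^{(N)}_{\lfloor N^2t\rfloor}(i_p)\big)_{t\geq0}\quad\text{and}\quad\big(X_t(i_1),\ldots,X_t(i_p)\big)_{t\geq0}
\]
on the Skorohod space tends to $0$.
\end{cor}

When $n$, $s$ and $(r_L)$ are fixed and all $r_{ij}$ are positive, $\eps$ is of order $1/N$. Corollary~\ref{paths} and Theorem~\ref{main}(c) then give the two convergence statements of Theorem~4.1 of \citet{EL}.

\subsection{Optimality}

\begin{thm}\label{sharp}
There are $c>0$ and $N_0$, depending only on $K$ and $\lambda$, with the following property. Let $N\geq N_0$, $n\geq2$, $\mu=0$, and let $(r_L)$ be any distribution satisfying H1. Then there are a function $s\geq0$ satisfying H2, an initial state $z$, an integer $k\leq N^2$ and a function $f$ of the form $x_i$ or $x_ix_j$ such that
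\[
\big|\EE_zf(X^{(N)}_k)-P_{k/N^2}f(x(z))\big|\geq c\min(1,\eps).
\]
One can take for $s$ a multiple of the number of loci, in some set $J$, at which the parents agree.
\end{thm}

The obstruction is hitchhiking during the initial approach to linkage equilibrium. For linear preferences it can be computed.

\begin{prop}\label{first}
Assume H1, H2 and $s(g,h)=s_\emptyset(g)+\sum_j(a+a'\chi_j(g))\chi_j(h)$. There are $\eps_0,\tau>0$, depending only on $K$ and $\lambda$, such that for $\eps\leq\eps_0$ and $t=k/N^2\leq\tau$,
\begin{multline*}
\EE_zX^{(N)}_k(i)-\EE_{x(z)}X_t(i)\\
=\frac14\sum_{j\neq i}\big(a+a'z(\chi_j)\big)\big(z(\chi_i\chi_j)-z(\chi_i)z(\chi_j)\big)\frac{1-e^{-\rho_{ij}t}}{\rho_{ij}}+O\big(\eps(t+\eps)\big).
\end{multline*}
\end{prop}

Both statements are proved in \S\ref{lower}.

\begin{rem}
The condition $\eps\to0$ is necessary for an approximation that holds at all loci and from all initial states. We do not determine the threshold for populations that start close to linkage equilibrium, or for an approximation required only at most loci. Weaker conditions may suffice there.
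\end{rem}

\subsection{Infinitely many loci under the Hamming criterion}

\begin{cor}\label{MV}
In the setting of Corollary~\ref{paths}, let $s=nU(q_1)$ as in Examples~\ref{examples}, with $U$, $\mu_0$ and $\mu_1$ fixed and $n\to\infty$. Suppose that the initial states are deterministic and that $\frac1n\sum_i\delta_{X^{(N)}_0(i)}$ converges weakly to $\nu$. Then the rescaled frequencies at $p$ loci, sampled uniformly at random, converge in distribution to $p$ independent copies of the unique solution of
\[
d\xi_t=\sqrt{\xi_t(1-\xi_t)}\,dW_t+B(\xi_t,Q_t)\,dt,\qquad Q_t=\EE[(2\xi_t-1)^2],\qquad\xi_0\sim\nu,
\]
where $B(x,q)=\mu_1(1-x)-\mu_0x+x(1-x)(2x-1)U'(q)$.
\end{cor}

\subsection{Comparison with the polygenic Wright--Fisher diffusion}

Fix $n$, take $s=2nU(q_3)$, and let $r_L=\rho\,\nu(L)/N$ for $L\neq\emptyset,[n]$, where $\nu$ is now a symmetric probability distribution on these sets. As $N\to\infty$, the usual generator computation \citep[Chapter~10]{EK} shows that $Z^{(N)}_{\lfloor N^2t\rfloor}$ converges to the diffusion of genotypic frequencies studied by \citet{CLS}. Since $\eps$ does not depend on $N$, our estimates pass to this limit.

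In our notation, the strong recombination condition of their Theorem~1.1 reads $(\ln\rho)\sum_i\eps_i\to0$. Theorem~\ref{main} reduces their model to the linkage equilibrium diffusion as soon as $\max_i\eps_i\to0$, and $U$ need not be quadratic. For the two standard examples the conditions are:
\[
\begin{array}{l|cc}
&\text{Courau, Lambert and Schertzer}&\text{Theorem \ref{main}}\\\hline
\text{free recombination}&\rho\gg n^2\ln n&\rho\gg n\\
\text{single crossover}&\rho\gg n^2(\ln n)^2&\rho\gg n\ln n
\end{array}
\]
The last column is optimal for their model too. Indeed, take directional selection ($a>0$, $a'=0$ in Proposition~\ref{first}), start from equal numbers of the genotypes $0\cdots0$ and $1\cdots1$, and keep $\eps$ equal to a small constant as $n\to\infty$. In both examples $\min\rho_{ij}\to\infty$ and all $\eps_i$ are comparable. At a small fixed time, every mean allelic frequency therefore exceeds its linkage equilibrium value by an amount of order $\eps$.

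\section{The infinite population dynamics}\label{flow}

We assume H1, H2 and $\eps\leq\eps_0$, where $\eps_0\leq1/(16K)$ will be fixed in Lemma~\ref{majorant}. Since $r_{ij}\leq1$, we have
\begin{equation}\label{nN}
1/N\leq\eps,\qquad n/N\leq2\eps,\qquad 8Kn\leq N .
\end{equation}
Let $\mc O(z)$ be the law of the offspring when the state is $z$, and let $V(z)=N(\mc O(z)-z)$. Then
\begin{equation}\label{mean}
\EE_z[Z^{(N)}_1-z]=N^{-2}V(z).
\end{equation}
The flow $(\Phi_t)_{t\geq0}$ of $V$ preserves the set of probability vectors.

\subsection{Equations for the moments}

For a complex vector $z$ of total mass $1$, set
\[
m_A=z(\chi_A),\qquad D(A,B)=D_z(A,B)=z(\chi_A\chi_B)-m_Am_B .
\]
Note that $D(A,B)=0$ if $A$ or $B$ is empty. Let $\mc M(R)$ be the set of such vectors with $|m_A|\leq R^{|A|}$ for all $A$. Probability vectors belong to $\mc M(1)$. For $z\in\mc M(\lambda)$, H2 gives $\|\sum_Am_As_A\|_\lambda\leq2Kn\leq N/4$. The function $\omega=\omega_z=(1+N^{-1}\sum_Am_As_A)^{-1}$ on $\mc A$ therefore satisfies
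\begin{equation}\label{omega}
\|\omega-1\|_\lambda\leq4Kn/N,\qquad\|\omega\|_\lambda\leq2 .
\end{equation}
The law of the pair of parents has density $1+N^{-1}\omega(g)\sum_As_A(g)(\chi_A(h)-m_A)$ with respect to $z\otimes z$. Hence, before mutation, the offspring has moments
\[
m'_B=\sum_Lr_L\,m_{B\cap L}m_{B\setminus L}+\frac{T_B}N,\qquad T_B=\sum_Lr_L\sum_Az(\chi_{B\cap L}\,s_A\,\omega)\,D(A,B\setminus L).
\]
Mutation replaces $\chi_B$ by $\prod_{i\in B}(\alpha\chi_i+\alpha')$, where $\alpha=1-\mu/N$ and $\alpha'=(\mu_1-\mu_0)/N$. Thus $V$ is holomorphic near $\mc M(\lambda)$, and along its flow
\begin{equation}\label{ode}
\dot m_B=N\sum_Lr_L(m_{B\cap L}m_{B\setminus L}-m_B)+S_B,
\end{equation}
where
\[
S_B=T_B+N\Big(\sum_{B'\subset B}\alpha^{|B'|}(\alpha')^{|B\setminus B'|}m'_{B'}-m'_B\Big).
\]
Let $A$ and $B$ be disjoint. Write $A_1=A\cap L$, $A_2=A\setminus L$, and likewise for $B$. Applying \eqref{ode} to $A\cup B$, $A$ and $B$, and regrouping, we obtain
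\begin{align}
\dot D(A,B)={}&N\sum_Lr_L\Big(D(A_1,B_1)\,m_{A_2\cup B_2}+m_{A_1}m_{B_1}D(A_2,B_2)-D(A,B)\Big)\notag\\
&+N\sum_Lr_L\,D(A_1,A_2)D(B_1,B_2)+S_{A\cup B}-S_Am_B-m_AS_B .\label{odeD}
\end{align}

\subsection{A linear system of majorants}

Set $\kappa=\lambda^{1/4}$ and $w_A=\kappa^{3|A|}\|s_A\|_\lambda$. Given $L$, let $L_i$ be whichever of $L$ and $\bar L$ contains $i$. Let $A^-_L$ be the smaller of $A\cap L$ and $A\setminus L$ (the first in case of a tie), and $A_L^+$ the other. Put $\gamma_{i,\emptyset}=0$. For $A\neq\emptyset$ and $i\notin A$, define $\gamma_{i,A}(t)$ by $\gamma_{i,A}(0)=2$ and
\begin{equation}\label{gamma}
\dot\gamma_{i,A}=N\sum_Lr_L(\gamma_{i,A\cap L_i}-\gamma_{i,A})+2G_A+2c_i+2\sum_{j\in A}c_j,
\end{equation}
where
\[
G_A=N\sum_Lr_L\sum_{j\in A^+_L}\gamma_{j,A^-_L},\qquad c_i=8K+1+2\sum_{A\not\ni i}w_A\gamma_{i,A}.
\]
This linear system does not involve $z$. Its off-diagonal coefficients and its forcing are nonnegative. Its solution is therefore global and positive, and satisfies $\dot\gamma_{i,A}\geq-N\gamma_{i,A}$.

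\begin{lem}\label{majorant}
There are $0<\eps_0\leq\tau\leq1$, depending only on $K$ and $\lambda$, such that for $\eps\leq\eps_0$, $t\leq\tau$ and $i\neq j$,
\[
\int_0^tc_i\leq\min\big(C(t+\eps),\ln\kappa\big),\qquad\int_0^\tau\gamma_{i,j}\leq\frac C{\rho_{ij}},\qquad\sum_{A\not\ni i}w_A\int_0^\tau\gamma_{i,A}\leq C\eps .
\]
\end{lem}

\begin{proof}
Fix $t$ and set
\[
I_i(A)=\int_0^t\gamma_{i,A},\qquad\ell_i(A)=\sum_{j\in A}\frac1{\rho_{ij}},\qquad\bar c=\max_i\int_0^tc_i,\qquad\Theta(p)=2+4\bar c+2\max_{|A|\leq p}\int_0^tG_A .
\]
Integrate \eqref{gamma} and use $\gamma_{i,A}(t)\geq0$. For $1\leq|A|\leq p$ this gives
\[
N\sum_Lr_L\big(I_i(A)-I_i(A\cap L_i)\big)\leq|A|\,\Theta(p)=\Theta(p)\,N\sum_Lr_L\big(\ell_i(A)-\ell_i(A\cap L_i)\big).
\]
The equality holds because $j\notin L_i$ with probability $r_{ij}$. The terms with $A\cap L_i=A$ vanish, and the others have positive total weight. Induction on $|A|$ yields
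\begin{equation}\label{Ibound}
I_i(A)\leq\Theta(p)\,\ell_i(A)\qquad\text{for }|A|\leq p .
\end{equation}
We have $G_A=0$ for $|A|\leq1$, so $\Theta(1)=2+4\bar c$. If $p\geq2$ and $|A|\leq p$, then $|A^-_L|\leq\lfloor p/2\rfloor$, and \eqref{Ibound} gives
\[
\int_0^tG_A\leq\Theta(\lfloor p/2\rfloor)\,N\sum_Lr_L\sum_{j\in A_L^+,\ l\in A^-_L}\frac1{\rho_{jl}}=\Theta(\lfloor p/2\rfloor)\binom{|A|}2 .
\]
Hence $\Theta(p)\leq p^2\Theta(\lfloor p/2\rfloor)$, and so $\Theta(p)\leq(2+4\bar c)\Gamma(p)$ with $\Gamma(p)=p^{2\log_2p}$. Since $\Gamma$ grows subexponentially, $K'=K\sup_{p\geq1}\kappa^{-p}\Gamma(p)$ is finite. By \eqref{Ibound} and H2,
\[
\sum_{A\not\ni i}w_AI_i(A)\leq(2+4\bar c)\sum_{j\neq i}\frac1{\rho_{ij}}\sum_{A\ni j}w_A\Gamma(|A|)\leq(2+4\bar c)K'\eps .
\]
It follows that $\bar c\leq(8K+1)t+2(2+4\bar c)K'\eps$. If $16K'\eps\leq1$, then $\bar c\leq2(8K+1)t+8K'\eps$. Choose $\tau$ and $\eps_0$ so that this is at most $\ln\kappa$. The three bounds follow.
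\end{proof}

\subsection{A covariance inequality}

Let $R_i(t)=\kappa^2\exp(\int_0^tc_i)$ and $R^B=\prod_{i\in B}R_i$. By Lemma~\ref{majorant}, $1\leq R_i\leq\kappa^3$ on $[0,\tau]$.

\begin{prop}\label{cov}
For $z\in\mc M(\kappa)$, the flow $\Phi_tz$ exists on $[0,\tau]$ and is holomorphic in $z$. For all nonempty $B$, and all nonempty $A$ disjoint from $B$, its moments satisfy
\begin{equation}\label{covineq}
|m_B(t)|<R^B(t),\qquad|D(A,B)(t)|<R^{A\cup B}(t)\sum_{i\in B}\gamma_{i,A}(t).
\end{equation}
\end{prop}

\begin{proof}
The inequalities hold at time $0$. As long as they hold, the solution stays in the compact set $\mc M(\kappa^3)$, near which $V$ is holomorphic. It therefore suffices to exclude a first time $t\leq\tau$ at which one of them becomes an equality. At such a time they all hold in the weak sense. All quantities below are evaluated at that time.

\emph{Step 1: a bound on $S_B$.} Since $1\leq R_i\leq\lambda$, we have $|z(\chi_{B'}\phi)|\leq R^{B'}\|\phi\|_\lambda$ for all $B'$ and $\phi$. By \eqref{omega},
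\[
|z(\chi_{B\cap L}s_A\omega)|\leq2R^{B\cap L}\|s_A\|_\lambda .
\]
For arbitrary $A$ and $B'$, we have $|D(A,B')|\leq2\kappa^{3|A|}R^{B'}$. This crude bound gives $|T_B|\leq8KnR^B\leq NR^B$, and hence $|m'_B|\leq2R^B$. Now use the crude bound only when $A$ meets $B\setminus L$, and \eqref{covineq} otherwise. We obtain
\[
|T_B|\leq R^B\sum_{i\in B}\Big(4K+2\sum_{A\not\ni i}w_A\gamma_{i,A}\Big).
\]
Since $\alpha\geq0$ and $\alpha+|\alpha'|\leq1$, the moduli of the coefficients of $\prod_{i\in B}(\alpha\chi_i+\alpha')-\chi_B$ sum to at most $2(1-\alpha^{|B|})\leq2\mu|B|/N$. Thus $|S_B-T_B|\leq4K|B|R^B$, and
\begin{equation}\label{Sbound}
|S_B|\leq R^B\sum_{i\in B}(c_i-1).
\end{equation}

\emph{Step 2: the first inequality.} If $|m_B|=R^B$, then \eqref{ode} and \eqref{Sbound} give
\[
\frac d{dt}|m_B|\leq N(R^B-|m_B|)+|S_B|<R^B\sum_{i\in B}c_i=\frac d{dt}R^B .
\]
This is impossible at a first time of equality.

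\emph{Step 3: the second inequality.} Suppose that $|D(A,B)|=R^{A\cup B}\sum_{i\in B}\gamma_{i,A}$, which is positive. The terms of \eqref{odeD} satisfy
\begin{align*}
|D(A_1,B_1)m_{A_2\cup B_2}|+|m_{A_1}m_{B_1}D(A_2,B_2)|&\leq R^{A\cup B}\sum_{i\in B}\gamma_{i,A\cap L_i},\\
N\sum_Lr_L|D(A_1,A_2)|\,|D(B_1,B_2)|&\leq2R^{A\cup B}G_A,\\
|S_{A\cup B}-S_Am_B-m_AS_B|&\leq2R^{A\cup B}\sum_{j\in A\cup B}c_j .
\end{align*}
In the second line we used \eqref{covineq} for $D(A_L^-,A_L^+)$, and $|D(B_1,B_2)|\leq2R^B$. Since $B\neq\emptyset$, comparison with \eqref{gamma} gives
\[
\frac d{dt}|D(A,B)|\leq R^{A\cup B}\sum_{i\in B}\dot\gamma_{i,A}<\frac d{dt}\Big(R^{A\cup B}\sum_{i\in B}\gamma_{i,A}\Big),
\]
which is again impossible.
\end{proof}

\subsection{The error terms}

Let $e$ be holomorphic near $\mc M(\kappa^3)$. We say that $e$ has \emph{size $\sigma$} if there is a $C^1$ function $\eta\geq0$ on $[0,\tau]$ such that
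\[
|e(\Phi_tz)|\leq\eta(t)\ \text{ for all }z\in\mc M(\kappa),\qquad\dot\eta\geq-N\eta,\qquad\int_0^\tau\eta\leq\sigma .
\]
Sizes add under sums. With $t_l=l/N^2$, the condition $\dot\eta\geq-N\eta$ ensures that
\begin{equation}\label{riemann}
N^{-2}\sum_{l<k}\eta(t_l)\leq3\int_0^{t_k}\eta\qquad\text{for }t_k\leq\tau .
\end{equation}
Write $\pi=\pi_{x(z)}$, which makes sense for complex $z$. We need three families of functions:
\[
\Delta_\phi(z)=z(\phi)-\pi(\phi),\qquad e_i(z)=\tfrac12V(z)(\chi_i)-b_i(x(z)),\qquad e_{ij}(z)=\tfrac14(1-r_{ij})D_z(i,j)\quad(i\neq j).
\]
By H1, $T_i=\frac12\sum_Az(s_A\omega)D(A,i)$. By \eqref{ode}, $V(z)(\chi_i)=S_i=\alpha T_i+\mu_1-\mu_0-\mu m_i$. Moreover $m_i=2x_i-1$, and $D_\pi(A,i)$ equals $4x_i(1-x_i)\pi(\chi_{A\setminus i})$ if $i\in A$ and $0$ otherwise. Therefore
\begin{equation}\label{ei}
e_i(z)=\frac14\sum_A\Big(\alpha\,z(s_A\omega)D_z(A,i)-\pi(s_A)D_\pi(A,i)\Big).
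\end{equation}

\begin{lem}\label{sizes}
The function $\Delta_\phi$ has size $C\eps\|\phi\|_\lambda$. The functions $e_i$ and $e_{ij}$ have size $C\eps$.
\end{lem}

\begin{proof}
The claim for $e_{ij}$ follows from Proposition~\ref{cov} and Lemma~\ref{majorant}. Next, by telescoping,
\[
\Delta_{\chi_B}=\sum_{j\in B}D\big(j,\{i\in B:i<j\}\big)\prod_{l\in B,\ l>j}m_l .
\]
Along the flow this is bounded by $\kappa^{3|B|}\sum_{i,j\in B,\,i<j}\gamma_{i,j}$, whose integral is at most $C\kappa^{3|B|}|B|\eps\leq C\lambda^{|B|}\eps$. The claim for $\Delta_\phi$ follows by linearity.

In \eqref{ei}, the terms with $i\notin A$ are bounded in total by $C\sum_{A\not\ni i}w_A\gamma_{i,A}$, which has integral at most $C\eps$. For $i\in A$ we have $D_z(A,i)=m_{A\setminus i}-m_Am_i$, so the summand equals
\[
z\big(s_A(\alpha\omega-1)\big)D_z(A,i)+\Delta_{s_A}D_z(A,i)+\pi(s_A)\big(\Delta_{\chi_{A\setminus i}}-m_i\Delta_{\chi_A}\big).
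\]
Here $|D_z(A,i)|\leq2\lambda^{|A|+1}$, and $\|\alpha\omega-1\|_\lambda\leq C\eps$ by \eqref{nN} and \eqref{omega}. Each of the three terms thus has size $C\eps\lambda^{|A|}\|s_A\|_\lambda$. Summing over $A\ni i$ and using H2 completes the proof.
\end{proof}

\section{Proof of convergence to the diffusion}\label{upper}

The oscillation of $f$ is at most $|f|_1$, and $|\Delta_\phi|\leq2\|\phi\|_\lambda$ on $\mc M(\lambda)$. Theorem~\ref{main} is therefore trivial when $\eps>\eps_0$, and we keep the assumption $\eps\leq\eps_0$.

One step of the chain has the form $Z^{(N)}_1=z+u/N$, where $u$ is real, has total mass $0$ and satisfies $\|u\|_1\leq2$. For any such $u$ and any probability vector $z$, the vector $z+\zeta u$ lies in $\mc M(\kappa)$ for complex $|\zeta|\leq(\kappa-1)/2$. If $H$ is holomorphic near $\mc M(\kappa)$, Cauchy's inequalities bound its derivatives in the direction $u$:
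\begin{equation}\label{cauchy}
|\partial_uH(z)|+|\partial_u^2H(z)|\leq C\sup_{\mc M(\kappa)}|H| .
\end{equation}

\subsection{The perturbed test function}

For $f\in C^4([0,1]^n)$ and a probability vector $z$, set
\[
\mc E_f(z)=\sum_ie_i(z)\partial_if(x(z))+\frac12\sum_{i\neq j}e_{ij}(z)\partial_i\partial_jf(x(z)),\qquad
\Psi_f(z)=\int_0^\tau\Big(1-\frac t\tau\Big)\mc E_f(\Phi_tz)\,dt,
\]
and $F_f(z)=f(x(z))+\Psi_f(z)$.

\begin{lem}\label{ptf}
We have $|\Psi_f|\leq C\eps|f|_2$ and $|\Psi_f(Z_1^{(N)})-\Psi_f(Z^{(N)}_0)|\leq C\eps|f|_4/N$. Moreover, for every state $z$,
\[
N^2\,\EE_z\big[F_f(Z^{(N)}_1)-F_f(z)\big]=\mc Gf(x(z))+O(\eps|f|_4).
\]
\end{lem}

\begin{proof}
Let $x=x(z)$ and $y_i=N(X^{(N)}_1(i)-x_i)$, so that $|y_i|\leq1$. If $s=0$ and $\mu=0$, then $y_i=\frac12(\chi_i(h)-\chi_i(g))\mathbf 1_{\{i\notin L\}}$ with $g$, $h$ and $L$ independent. In that case H1 gives
\begin{equation}\label{second}
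\EE_z[y_i^2]=x_i(1-x_i),\qquad\EE_z[y_iy_j]=e_{ij}(z)\quad(i\neq j).
\end{equation}
In general, the law of the parents has density $1+O(n/N)$ with respect to $z\otimes z$, and a mutation at $i$ or $j$ has probability $O(1/N)$. So \eqref{second} holds up to $O(\eps)$. By \eqref{mean}, $N\EE_z[y_i]=b_i(x)+e_i(z)$. Taylor's formula now gives
\begin{equation}\label{taylor}
N^2\,\EE_z\big[f(X^{(N)}_1)-f(x)\big]=\mc Gf(x)+\mc E_f(z)+O(\eps|f|_3).
\end{equation}

By Lemma~\ref{sizes}, $\int_0^\tau|\mc E_f(\Phi_tz)|\,dt\leq C\eps|f|_2$, which bounds $\Psi_f$. By \eqref{cauchy}, the first two derivatives of $x_l\circ\Phi_t$ in a direction $u$ are bounded by $C$. Those of $e_i\circ\Phi_t$ and $e_{ij}\circ\Phi_t$ are bounded by $C\eta(t)$, where $\eta$ is the corresponding majorant from Lemma~\ref{sizes}. The chain rule and an integration in $t$ yield
\[
|\partial_u\Psi_f|+|\partial^2_u\Psi_f|\leq C\eps|f|_4
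\]
on the set of probability vectors. This bounds the increments of $\Psi_f$. Together with \eqref{mean}, it also gives
\[
N^2\,\EE_z\big[\Psi_f(Z^{(N)}_1)-\Psi_f(z)\big]=\partial_{V(z)}\Psi_f(z)+O(\eps|f|_4).
\]
Finally, the flow property and an integration by parts give
\[
\partial_{V(z)}\Psi_f(z)=\int_0^\tau\Big(1-\frac t\tau\Big)\frac d{dt}\mc E_f(\Phi_tz)\,dt=-\mc E_f(z)+\frac1\tau\int_0^\tau\mc E_f(\Phi_tz)\,dt .
\]
The last term is $O(\eps|f|_2)$, and $-\mc E_f(z)$ cancels the corresponding term of \eqref{taylor}.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}(a) and (b).}
By density we may assume that $f$ is a polynomial. Let $f_l=P_{t_k-t_l}f$, which is smooth by Lemma~\ref{semigroup}. By Lemma~\ref{ptf}, for every state $z$,
\[
\EE_zF_{f_{l+1}}(Z^{(N)}_1)-F_{f_l}(z)=\big(N^{-2}\mc Gf_{l+1}+f_{l+1}-f_l\big)(x(z))+\Psi_{f_{l+1}-f_l}(z)+O(N^{-2}\eps|f_{l+1}|_4).
\]
Let $M_l$ be the supremum of $|P_vf|_4$ over $v\in[t_k-t_{l+1},t_k-t_l]$. The difference $f_l-f_{l+1}$ is the integral of $\mc GP_vf$ over this interval. By \eqref{Gbound}, the first term on the right is $O(N^{-4}M_l)$, and $|f_{l+1}-f_l|_2\leq CN^{-2}M_l$. The right-hand side is thus $O(N^{-2}\eps M_l)$. Sum over $l<k$ using the Markov property, and remove the correctors at times $0$ and $k$. We obtain
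\[
\big|\EE_zf(X^{(N)}_k)-P_{t_k}f(x(z))\big|\leq C\eps\Big(|f|_2+|P_{t_k}f|_2+N^{-2}\sum_{l<k}M_l\Big).
\]
Both assertions now follow from Lemma~\ref{semigroup}.\qed

\subsection{The linkage disequilibria}

\begin{lem}\label{chainflow}
If $e$ has size $\sigma$ and $t_k\leq\tau$, then $|\EE_ze(Z^{(N)}_k)-e(\Phi_{t_k}z)|\leq C\sigma$ for every state $z$.
\end{lem}

\begin{proof}
The mating weights lie in $[3/4,5/4]$. Hence, on probability vectors, $\mc O$ is Lipschitz for $\|\cdot\|_1$ with an absolute constant. Since $\|V\|_1\leq2N$, it follows that
\[
\|\Phi_{t_1}z-z\|_1\leq2/N,\qquad\|\Phi_{t_1}z-z-N^{-2}V(z)\|_1\leq CN^{-2}.
\]
Let $H_l=e\circ\Phi_{t_l}$. By \eqref{mean} and \eqref{cauchy}, both $\EE_zH_l(Z^{(N)}_1)$ and $H_{l+1}(z)=H_l(\Phi_{t_1}z)$ are equal to
\[
H_l(z)+N^{-2}\partial_{V(z)}H_l(z)+O(N^{-2}\eta(t_l)).
\]
The difference to be estimated is $\sum_{l<k}\EE_z[H_l(Z^{(N)}_{k-l})-H_{l+1}(Z^{(N)}_{k-l-1})]$. We conclude by the Markov property and \eqref{riemann}.
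\end{proof}

\paragraph{Proof of Theorem~\ref{main}(c).}
By Lemma~\ref{sizes}, $\Delta_\phi^2$ has size $\sigma=C\eps\|\phi\|_\lambda^2$; let $\eta$ be its majorant. The sequence $d_l=\max_z\EE_z\Delta^2_\phi(Z_l^{(N)})$ is nonincreasing, by the Markov property. By Lemma~\ref{chainflow}, $d_l\leq\eta(t_l)+C\sigma$ when $t_l\leq\tau$. Average over $l<k'=\min(k,\lfloor\tau N^2\rfloor)$ and use \eqref{riemann}. This gives $d_k\leq C\sigma+3\sigma/t_{k'}$. Since $N^{-2}\leq\eps_0\leq\tau$, we have $t_{k'}\geq\min(t,\tau/2)$.\qed

\subsection{Proofs of the corollaries}

\paragraph{Proof of Corollary~\ref{paths}.}
Apply Lemma~\ref{ptf} to $f(x)=x_i$. Up to a uniform error $O(\eps)$, the process $X^{(N)}(i)$ is the sum of a process with increments $O(N^{-2})$ and a martingale with increments $O(N^{-1})$. The rescaled coordinates are therefore tight, with continuous limit points. So are the coordinates of $X$, whose coefficients are bounded by $C$.

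Now take polynomials in the $p$ chosen coordinates, evaluate them at finitely many times, and consider the expectation of their product. Apply the Markov property and Theorem~\ref{main}(a) on each time interval, starting with the last. By Lemma~\ref{semigroup} and Leibniz's rule, the test functions that arise have $\|\cdot\|_\infty+|\cdot|_4$ bounded uniformly in $N$. The expectations for the chain and for the diffusion thus differ by $o(1)$. Along any subsequence on which both laws converge, the limits coincide.\qed

\paragraph{Proof of Corollary~\ref{MV}.}
Corollary~\ref{paths} holds for every sequence of choices of loci, hence uniformly over these choices. It is therefore enough to treat $X$, for which we use the coupling method of \citet{Sznitman}. Constants here may depend on $U$. Under $\pi_x\otimes\pi_x$, the variable $q_1$ has mean $\bar q(x)=\frac1n\sum_j(2x_j-1)^2$ and variance at most $1/n$. So \eqref{drift} gives
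\[
b_i(x)=B(x_i,\bar q(x))+O(n^{-1/2}).
\]
Suppose that two $[0,1]$-valued processes $\xi,\xi'$ have diffusion coefficient $\sqrt{x(1-x)}$, the same driving Brownian motion, and bounded drifts $v,v'$. The argument of \citet{YW} gives
\[
\EE|\xi_t-\xi'_t|\leq\EE|\xi_0-\xi'_0|+\int_0^t\EE|v_u-v'_u|\,du .
\]
As $B$ is Lipschitz, Picard iteration on the function $Q$ gives existence and uniqueness for the limiting equation. The same inequality shows that, for given $Q$, the solution depends continuously on its starting point.

Keep this $Q$, and let $\xi^j$ be the solution started from $X_0(j)$ and driven by the Brownian motion of $X(j)$. The $\xi^j$ are independent, so $\bar q(\xi^1_t,\ldots,\xi_t^n)\to Q_t$ in $L^1$. Gronwall's lemma then gives $\max_j\EE|X_t(j)-\xi^j_t|\to0$. Together with tightness, this proves the claim.\qed

\section{Proof of optimality}\label{lower}

\paragraph{Proof of Proposition~\ref{first}.}
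By \eqref{mean},
\[
\EE_zX^{(N)}_k(i)-x_i(z)=N^{-2}\sum_{l<k}\EE_z\big[b_i(X^{(N)}_l)+e_i(Z^{(N)}_l)\big].
\]
Apply Theorem~\ref{main}(a) to $b_i$, and Lemma~\ref{chainflow} to $e_i$. Since $\|\mc Gb_i\|_\infty\leq C$, the Riemann sum of $P_ub_i(x(z))$ is within $O(tN^{-2})$ of its integral, which is $\EE_{x(z)}X_t(i)-x_i(z)$. Hence
\[
\EE_zX^{(N)}_k(i)-\EE_{x(z)}X_t(i)=N^{-2}\sum_{l<k}e_i(\Phi_{t_l}z)+O(t\eps).
\]
Write $z_u=\Phi_uz$ for $u\leq t$. In \eqref{ei} the term $A=\{i\}$ is $O(\eps)$, because $s_i=a+a'\chi_i$ involves a single locus. By \eqref{Sbound}, $|\dot m_j|\leq\lambda c_j$. Lemma~\ref{majorant} then gives $\alpha z_u(s_j\omega)=z(s_j)+O(t+\eps)$. Therefore
\[
e_i(z_u)=\frac14\sum_{j\neq i}\big(z(s_j)+O(t+\eps)\big)D_{z_u}(i,j)+O(\eps).
\]
By \eqref{odeD} and \eqref{Sbound}, $\dot D(i,j)=-\rho_{ij}D(i,j)+O(c_i+c_j)$. Thus
\[
|D_{z_u}(i,j)-e^{-\rho_{ij}u}D_z(i,j)|\leq C\eta_j(u),\qquad\eta_j(u)=\int_0^ue^{-\rho_{ij}(u-v)}(c_i+c_j)(v)\,dv .
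\]
We have $\dot\eta_j\geq-N\eta_j$ and $\int_0^t\eta_j\leq C(t+\eps)/\rho_{ij}$, so \eqref{riemann} bounds the Riemann sum of $\eta_j$ by $C(t+\eps)/\rho_{ij}$. The Riemann sum of $e^{-\rho_{ij}u}$ differs from its integral by at most $N^{-2}\leq\eps/\rho_{ij}$. Summing over $j$ gives the result.\qed

\paragraph{Proof of Theorem~\ref{sharp}.}
Let $\delta\leq\eps_0/2$ be a positive constant to be chosen, and let $N\geq\max(6,2/\delta)$. Start with $\lceil2N/3\rceil$ individuals of genotype $0\cdots0$, the others having genotype $1\cdots1$. Then all $m_j$ are equal to the same $m\in[1/3,2/3]$. Moreover $D_z(i,j)=1-m^2\geq1/2$ and $m(1-m^2)\geq1/4$.

\emph{Case 1: $\rho_{ij}\leq1/\delta$ for some $i\neq j$.} Then $r_{ij}\leq1/2$. Take $s=0$ and $f=x_ix_j$, so that $P_tf=f$. Let $\vartheta=\rho_{ij}+1-r_{ij}\in[1/2,1+1/\delta]$. By \eqref{mean}, \eqref{ode} and \eqref{second}, the mean increments of $f$ and of $D(i,j)$ in one step are exactly $N^{-2}e_{ij}$ and $-N^{-2}\vartheta D(i,j)$. For $k=N^2$, the error is therefore
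\[
\frac{1-r_{ij}}4\,D_z(i,j)\,\frac{1-(1-\vartheta/N^2)^{N^2}}{\vartheta}\geq\frac{1-e^{-\vartheta}}{16\,\vartheta},
\]
which is bounded below in terms of $\delta$ alone.

\emph{Case 2: $\rho_{ij}>1/\delta$ for all $i\neq j$.} For $J\subset[n]$ let $\eps(J)=\max_{i\in J}\sum_{j\in J\setminus i}1/\rho_{ij}$. Start from $J=[n]$. As long as $\eps(J)>2\delta$, choose a locus attaining the maximum and delete some other locus. Each deletion lowers $\eps(J)$ by less than $\delta$. We end with a set $J$ such that
\[
\min(\eps,\delta)\leq\eps(J)\leq2\delta .
\]
Let $i$ attain the maximum in $\eps(J)$. Take $s(g,h)=a'\sum_{j\in J}(1+\chi_j(g)\chi_j(h))$ with $a'=K/\lambda^2$. The loci of $J$ then form an autonomous model of the same kind, satisfying H1 and H2, with parameter $\eps(J)$. The corresponding coordinates of $X$ are autonomous too.

Take $k=\lceil\delta N^2\rceil$, so that $\delta\leq t\leq2\delta\leq\tau$ and $\rho_{ij}t\geq1$. By Proposition~\ref{first} for the model on $J$, the error for $f=x_i$ is at least $(a'/32-C\delta)\,\eps(J)$. It remains to choose $\delta$ such that $C\delta\leq a'/64$.\qed

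\appendix
\section{Appendix: regularity of the semigroup}

Expand each $s_A$ in \eqref{drift}. The coefficient $\hat s_A(A')$ multiplies a product of $p=|A|+|A'|+1$ affine functions of one coordinate. Each of them is bounded by $1$ and has slope at most $2$ in modulus. The seminorm $[\cdot]_q$ of this product is at most $(2p)^q$. By H2, $\|b_i\|_\infty\leq C$, and $\beta_q=\max_i[b^s_i]_q$ is bounded in terms of $K$, $\lambda$ and $q$. Leibniz's rule then gives
\begin{equation}\label{Gbound}
\|\mc Gf\|_\infty\leq C|f|_2,\qquad|\mc Gf|_2\leq C|f|_4 .
\end{equation}
The next lemma follows the method of \citet{Ethier}. We include the proof to show that the constants do not depend on $n$.

\begin{lem}\label{semigroup}
If $f$ is a polynomial, then $P_tf$ is smooth and $|P_tf|_4\leq Ce^{Ct}|f|_4$. If $\mu>\beta=\beta_1$, then $|P_tf|_4\leq C(1+t)^3e^{-(\mu-\beta)t}|f|_4$.
\end{lem}

\begin{proof}
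Let $(P^0_t)$ be the semigroup corresponding to $b=0$. It preserves the polynomials of degree at most any given number. For a multi-index $\nu$, the function $v=\partial^\nu P^0_tf$ solves
\[
\partial_tv=\sum_i\Big(\tfrac12x_i(1-x_i)\partial_i^2v+\nu_i(\tfrac12-x_i)\partial_iv-\tbinom{\nu_i}2v\Big).
\]
The first-order terms point into the cube, so the maximum principle gives $\|\partial^\nu P^0_tf\|_\infty\leq\|\partial^\nu f\|_\infty$. By density, $P^0_t$ preserves smooth functions and does not increase any $[\cdot]_l$.

The flow $(\varphi_t)$ of $b$ preserves the cube. For smooth $f$, the function $v_t=P^1_tf:=f\circ\varphi_t$ solves $\partial_tv=b\cdot\nabla v$. Differentiate this equation $l$ times. The mutation part of $b$ contributes a damping at rate $l\mu$. Integrating along characteristics and summing over all $l$-tuples of indices, we get
\[
[v_t]_l\leq e^{-l\mu t}[f]_l+\int_0^te^{-l\mu(t-u)}\sum_{q=1}^l\binom lq\beta_q\,[v_u]_{l-q+1}\,du .
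\]
Fix $p\geq1$. Let $\Lambda$ be the lower triangular $p\times p$ matrix with $\Lambda_{l,l}=l(\beta-\mu)$ and $\Lambda_{l,l-q+1}=\binom lq\beta_q$ for $2\leq q\leq l$. By Gronwall's lemma, $([v_t]_l)_{l\leq p}$ is bounded coordinatewise by $e^{t\Lambda}([f]_l)_{l\leq p}$. Since $e^{t\Lambda}$ has nonnegative entries, the same bound holds for $(P^0_{t/m}P^1_{t/m})^mf$, for every $m$.

The space $C^2([0,1]^n)$ is a core for $\mc G$, on which $\mc G$ is the sum of the generators of $P^0$ and $P^1$. By Trotter's product formula \citep[Corollary~1.6.7]{EK}, $(P^0_{t/m}P^1_{t/m})^mf\to P_tf$ uniformly. As $p$ is arbitrary, the Arzel\`a--Ascoli theorem shows that all derivatives converge. Thus $P_tf$ is smooth and obeys the same bound. Both estimates follow on taking $p=4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Alberti(2023)]{Alberti} F. Alberti (2023). Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. arXiv:2301.07394.
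\bibitem[Aurell et al.(2019)]{AEK} E. Aurell, M. Ekeberg and T. Koski (2019). On a multilocus Wright--Fisher model with mutation and a Svirezhev--Shahshahani gradient-like selection dynamics. arXiv:1906.00716.
\bibitem[Barton and Turelli(1991)]{BT} N. H. Barton and M. Turelli (1991). Natural and sexual selection on many loci. \emph{Genetics} 127, 229--255.
\bibitem[Bhaskar and Song(2012)]{BS} A. Bhaskar and Y. S. Song (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. \emph{Adv. Appl. Probab.} 44, 391--407.
\bibitem[Cerrai and Cl\'ement(2004)]{CC} S. Cerrai and P. Cl\'ement (2004). Well-posedness of the martingale problem for some degenerate diffusion processes occurring in dynamics of populations. \emph{Bull. Sci. Math.} 128, 355--389.
\bibitem[Courau et al.(2025)]{CLS} P. Courau, A. Lambert and E. Schertzer (2025). The gene's-eye view of quantitative genetics. arXiv:2502.12831.
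\bibitem[Etheridge and Lemaire(2011)]{EL} A. M. Etheridge and S. Lemaire (2011). Diffusion approximation of a multilocus model with assortative mating. \emph{Electron. J. Probab.} 16, 2122--2181. Theorem numbers refer to arXiv:1101.5485.
\bibitem[Ethier(1976)]{Ethier} S. N. Ethier (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} 29, 483--493.
\bibitem[Ethier and Kurtz(1986)]{EK} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.
\bibitem[Ethier and Nagylaki(1980)]{EN80} S. N. Ethier and T. Nagylaki (1980). Diffusion approximations of Markov chains with two time scales and applications to population genetics. \emph{Adv. Appl. Probab.} 12, 14--49.
\bibitem[Ethier and Nagylaki(1989)]{EN89} S. N. Ethier and T. Nagylaki (1989). Diffusion approximations of the two-locus Wright--Fisher model. \emph{J. Math. Biol.} 27, 17--28.
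\bibitem[Jenkins et al.(2015)]{JFS} P. A. Jenkins, P. Fearnhead and Y. S. Song (2015). Tractable diffusion and coalescent processes for weakly correlated loci. \emph{Electron. J. Probab.} 20; arXiv:1405.6863.
\bibitem[Nagylaki(1993)]{Nagylaki} T. Nagylaki (1993). The evolution of multilocus systems under weak selection. \emph{Genetics} 134, 627--647.
\bibitem[Newman(1980)]{Newman} C. M. Newman (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74, 119--128.
\bibitem[Papanicolaou et al.(1977)]{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan (1977). Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III.
\bibitem[Sznitman(1991)]{Sznitman} A.-S. Sznitman (1991). Topics in propagation of chaos. \emph{Lecture Notes in Math.} 1464, 165--251. Springer.
\bibitem[Yamada and Watanabe(1971)]{YW} T. Yamada and S. Watanabe (1971). On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167.
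\end{thebibliography}

\end{document}
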